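\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\class}[1]{\mathfrak{T}_{\mathrm{#1}}}
\newcommand{\All}{\mathfrak{T}}
\newcommand{\No}{\mathbb{N}^{*}}
\newcommand{\Nw}{\mathbb{N}^{*}_{\omega}}
\newcommand{\tail}[1]{[#1,\aleph_0]}
\newcommand{\spec}{\mathit{Spec}}

\begin{document}

\title{A short road to ten theory combination properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Toledo, Przybocki and Zohar showed that stable infiniteness, gentleness and shininess generate exactly ten sets of decidable theories under intersection and combinability. We give a short proof of this theorem, including all six sharp combination theorems on which it depends. The only results we assume are compactness, L\"owenheim--Skolem, and the undecidability of the halting problem.
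\end{abstract}

\section{Introduction}

Two decidable theories over disjoint signatures may have an undecidable union~\cite{Bonacina}. A combination theorem names two sets of theories for which this does not happen. The classical ones are due to Nelson and Oppen~\cite{NO,Oppen} for stably infinite theories,\footnote{Definitions are given in Section~\ref{sec:prelim}.} to Tinelli and Zarba~\cite{TZ} for shiny theories, and to Fontaine~\cite{Fontaine} for gentle theories.

Przybocki, Toledo and Zohar~\cite{POPL} organized such results around the operator $G$, which sends a set $X$ of decidable theories to the set of decidable theories combinable with all members of $X$. A combination theorem for $X$ and $Y$ is \emph{sharp} if $G(X)=Y$ and $G(Y)=X$. In~\cite{Closure}, the same authors closed the three classical properties under $G$ and intersection, and found the ten sets of Figure~\ref{fig:lattice}. These sets are paired by the six sharp theorems of Table~\ref{tab:pairs}.

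Their proof, the only one we know of, relies on~\cite{POPL} for the first four rows of the table. For the last two rows it uses two algorithms and six \emph{test theories}, each verified separately. Ten example theories then tell the sets apart. We prove all six rows and the closure theorem from scratch, with four simplifications.
\begin{enumerate}
\item One algorithm gives the last four combination theorems of the table. The first two take a line each.
\item One lemma turns any suitable family of sets of cardinalities into a test theory. A test is then just a set, such as $\{n\}$ or $\{a,b\}$, and no axiomatization needs to be examined again.
\item The hardest step is to deduce gentleness from combinability. The earlier argument uses one test theory to show that unbounded spectra are cofinite, and another to count their missing elements. We use a single test, made of singletons, which directly computes a bound on the missing elements.
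\item Each value of $G$ is used to obtain others, and to separate sets. Four of the ten upper bounds on $G$ become formal consequences of tests already performed, and three theories over the empty signature separate all ten sets.
\end{enumerate}

\begin{table}[t]
\caption{The six sharp pairs and their original sources}
\label{tab:pairs}
\centering
\setlength{\tabcolsep}{9pt}
\begin{tabular}{llll}
\toprule
$X$ & $Y$ & Combination & Sharpness\\
\midrule
$\class{SI}$ & $\class{SI}$ & \cite{NO,Oppen} & \cite{POPL}\\
$\class{shiny}$ & $\All$ & \cite{TZ} & \cite{POPL}\\
$\class{gen}$ & $\class{CFS}$ & \cite{Fontaine,CADE} & \cite{POPL}\\
$\class{CS}$ & $\class{CS}$ & \cite{POPL} & \cite{POPL}\\
$\class{SI+gen}$ & $\class{CBFS}$ & \cite{Closure} & \cite{Closure}\\
$\class{SI+CS}$ & $\class{CBS}$ & \cite{Closure} & \cite{Closure}\\
\bottomrule
\end{tabular}
\end{table}

\begin{figure}[t]
\centering
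\begin{tikzpicture}[x=1.5cm,y=0.85cm,every node/.style={fill=white,inner sep=2pt}]
\draw[dashed] (-2,0)--(3,0);
\node (all) at (0,3) {$\All$};
\node (cbfs) at (0,2) {$\class{CBFS}$};
\node (cfs) at (-1,1) {$\class{CFS}$};
\node (cbs) at (1,1) {$\class{CBS}$};
\node (cs) at (0,0) {$\class{CS}$};
\node (si) at (2,0) {$\class{SI}$};
\node (gen) at (-1,-1) {$\class{gen}$};
\node (sics) at (1,-1) {$\class{SI+CS}$};
\node (sigen) at (0,-2) {$\class{SI+gen}$};
\node (shiny) at (0,-3) {$\class{shiny}$};
\draw (all)--(cbfs) (cbfs)--(cfs) (cbfs)--(cbs) (cfs)--(cs) (cbs)--(cs) (cbs)--(si)
      (cs)--(gen) (cs)--(sics) (si)--(sics) (gen)--(sigen) (sics)--(sigen) (sigen)--(shiny);
\end{tikzpicture}
\caption{The ten sets, ordered by inclusion. $G$ reflects them in the dashed line.}
\label{fig:lattice}
\end{figure}

The method of test theories, including the use of mutually exclusive nullary predicates, is from~\cite{POPL}, which builds on~\cite{Bonacina,CADE}. Apart from the one for gentleness, our tests are those of~\cite{POPL,Closure} or small variants of them. The test for gentleness combines ingredients of the two it replaces: a halting time, and a pointer to a missing cardinality. The way we extract a bound from it follows the classical use of the halting problem to prove continuity of effective operations, which goes back to Markov~\cite{Markov} (see~\cite{HR} for a modern account). Toledo and Zohar~\cite{TwoGen} have recently unified shiny and gentle combination in a different way, while studying other sharp pairs.

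\paragraph{\textbf{Outline.}}
Section~\ref{sec:prelim} restates the properties in terms of sets of cardinalities. Section~\ref{sec:ten} derives the closure theorem from the sharpness of the six pairs. Section~\ref{sec:methods}, which does not depend on Section~\ref{sec:ten}, proves that the pairs are combinable and sharp. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{First-order logic}

Signatures are one-sorted, countable and effectively coded, and they include equality. A \textbf{theory} is any set of sentences. It is \textbf{decidable} if satisfiability of quantifier-free formulas in its models is decidable. The theory $\T_1\sqcup\T_2$ is the union of $\T_1$ and $\T_2$, after their symbols other than equality have been renamed apart. The sentences $\psi_{\geq n}$ and $\psi_{=n}$ say that the domain has at least, or exactly, $n$ elements. The letter $\phi$ always denotes a quantifier-free formula. An \textbf{arrangement} of finitely many variables is a consistent conjunction specifying, for each two of them, whether they are equal.

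Let $\No=\{1,2,\dots\}$, $\Nw=\No\cup\{\aleph_0\}$, and $\tail{p}=\{q\in\Nw: q\geq p\}$. The letters $m,n,r$ range over $\No$. A \textbf{tail} is a set $\tail{m}$, and a set is \textbf{bounded} if it misses (is disjoint from) some tail. The \textbf{spectrum} $\spec_\T(\phi)$ consists of the cardinalities in $\Nw$ of the models of $\T$ in which $\phi$ is satisfiable. By L\"owenheim--Skolem, $\aleph_0$ stands for all infinite cardinalities.

\begin{definition}
A \textbf{decidable family} is a family $(A_i)_{i\in I}$ of subsets of $\Nw$, indexed by a decidable set $I$, such that:
\begin{description}
\item[\normalfont(F1)] every $A_i$ that does not contain $\aleph_0$ is bounded;
\item[\normalfont(F2)] given $i$ and $m$, one can decide whether $A_i$ meets $\tail{m}$.
\end{description}
\end{definition}

The spectra of a decidable theory, indexed by the formulas $\phi$, form a decidable family. Indeed, (F1) follows from compactness. For (F2), test the conjunction of $\phi$ with a formula saying that $m$ fresh variables are distinct.

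\subsection{Theory combination properties}

We define each property for decidable families. A decidable theory has the property when its family of spectra does. The family $(A_i)$:
\begin{itemize}
\item is \textbf{stably infinite} (SI) if every nonempty $A_i$ contains $\aleph_0$;
\item is \textbf{infinitely decidable} (ID) if $\aleph_0\in A_i$ is decidable, given $i$;
\item has \textbf{computable finite spectra} (CFS) if $n\in A_i$ is decidable, given $i$ and $n$;
\item has \textbf{computable bounded finite spectra} (CBFS) if some algorithm returns a Boolean on every input $(i,m,n)$, and this Boolean is the truth value of $n\in A_i$ whenever $A_i$ misses $\tail{m}$;
\item is \textbf{gentle} (gen) if from $i$ one can compute a finite list $S\subset\No$ such that $A_i=S$ or $A_i=\Nw\setminus S$, and tell which of the two holds;
\item is \textbf{shiny} if every nonempty $A_i$ is a tail, whose least element is computable from $i$.
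\end{itemize}
By L\"owenheim--Skolem, the last item is the usual conjunction of smoothness, the finite model property, and computability of the minimal model function.

We write $\All$ for the set of decidable theories, and $\class{X}$ for those with property~X. The theories with \textbf{computable spectra} and with \textbf{computable bounded spectra} form the sets
\[
\class{CS}=\class{CFS}\cap\class{ID}\qquad\text{and}\qquad\class{CBS}=\class{CBFS}\cap\class{ID}.
\]
Also, $\class{SI+gen}=\class{SI}\cap\class{gen}$ and $\class{SI+CS}=\class{SI}\cap\class{CS}$. We have
\begin{equation}\label{eq:incl}
\class{shiny}\subseteq\class{SI+gen},\quad
\class{gen}\subseteq\class{CS},\quad
\class{CFS}\subseteq\class{CBFS},\quad
\class{SI}\subseteq\class{CBS}.
\end{equation}
The first three inclusions are immediate. For the last, note that a spectrum of a stably infinite theory contains $\aleph_0$ exactly when it is nonempty. In particular a bounded one is empty, so the CBFS algorithm may always answer ``no''.

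Call $m$ a \textbf{cutoff} of $A$ if $A$ either contains or misses $\tail{m}$. Then \emph{a decidable family is gentle if and only if it has CFS and a cutoff of $A_i$ is computable from $i$}. In one direction, any $m$ above all elements of $S$ is a cutoff. In the other, testing $1,\dots,m$ for membership in $A_i$ determines $A_i$.

Decidable theories $\T_1$ and $\T_2$ are \textbf{combinable} if $\T_1\sqcup\T_2$ is decidable. The following criterion is standard~\cite{TH,Fontaine,POPL}; its proof is recalled in Appendix~\ref{app:fontaine}.

\begin{lemma}[Fontaine's lemma]\label{lem:fontaine}
Decidable theories $\T_1$ and $\T_2$ are combinable if and only if one can decide, given $\phi_1$ and $\phi_2$, whether $\spec_{\T_1}(\phi_1)$ meets $\spec_{\T_2}(\phi_2)$.
\end{lemma}

\subsection{The closure procedure}

For $X\subseteq\All$, let $G(X)$ be the set of theories in $\All$ that are combinable with every member of $X$. Clearly $G$ is \textbf{antitone}: $X\subseteq Y$ implies $G(Y)\subseteq G(X)$. Since combinability is symmetric, $Y\subseteq G(X)$ is equivalent to $X\subseteq G(Y)$.

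The procedure \textsc{Generate} of~\cite{Closure} takes a collection $S$ of subsets of $\All$. In each round it replaces $S$ by
\[
S\cup\{X\cap Y: X,Y\in S\}\cup\{G(X):X\in S\},
\]
and it returns $S$ as soon as a round changes nothing.

\section{Why ten properties?}\label{sec:ten}

\begin{theorem}[\cite{Closure}]\label{thm:main}
On input $\{\class{SI},\class{shiny},\class{gen}\}$, \textsc{Generate} terminates and returns the ten sets of Figure~\ref{fig:lattice}. These sets are pairwise distinct, the figure is their Hasse diagram, and $G$ acts on it by reflection.
\end{theorem}

\begin{proof}
\textbf{Nothing else is generated.}
By Corollary~\ref{cor:sharp} below, $G$ exchanges the two sets in each row of Table~\ref{tab:pairs}. So it permutes the ten sets, by the stated reflection.

They are also closed under intersection. By \eqref{eq:incl}, $\class{shiny}$ is the least of them, and $\All$ is the greatest. The other eight are the intersections of the chain $\class{gen}\subseteq\class{CFS}\subseteq\class{CBFS}$ with the chain $\class{SI}\subseteq\class{CBS}\subseteq\class{CBFS}$:
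\begin{equation}\label{eq:grid}
\setlength{\arraycolsep}{7pt}
\begin{array}{c|ccc}
\cap & \class{SI} & \class{CBS} & \class{CBFS}\\ \hline
\class{gen} & \class{SI+gen} & \class{gen} & \class{gen}\\
\class{CFS} & \class{SI+CS} & \class{CS} & \class{CFS}\\
\class{CBFS} & \class{SI} & \class{CBS} & \class{CBFS}
\end{array}
\end{equation}
Each entry follows from \eqref{eq:incl} and the definitions. The intersection of two entries is the entry in the earlier of their rows and the earlier of their columns.

\smallskip\noindent
\textbf{All ten are generated.}
Round one gives $\All=G(\class{shiny})$, $\class{CFS}=G(\class{gen})$ and $\class{SI+gen}$. Round two gives $\class{SI+CS}=\class{SI}\cap\class{CFS}$ and $\class{CBFS}=G(\class{SI+gen})$. Round three gives $\class{CBS}=G(\class{SI+CS})$, and round four gives $\class{CS}=\class{CFS}\cap\class{CBS}$. The next round changes nothing.

\smallskip\noindent
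\textbf{The diagram is exact.}
The sets are distinct by Proposition~\ref{prop:distinct} below. Since $X\subseteq Y$ means $X\cap Y=X$, the order can now be read from \eqref{eq:grid}, and it is that of Figure~\ref{fig:lattice}.\qed
\end{proof}

\subsection{Separating the properties}

\begin{proposition}\label{prop:distinct}
The ten sets of Figure~\ref{fig:lattice} are pairwise distinct.
\end{proposition}

\begin{proof}
We keep three of the examples used in~\cite{Closure}, all over the empty signature:
\[
\T_1=\{\neg\psi_{=2}\},\qquad \T_2=\{\psi_{=1}\},\qquad \T_3=\{\psi_{\geq n}:n\in\No\}.
\]
Their sets $D$ of model sizes are $\Nw\setminus\{2\}$, $\{1\}$ and $\{\aleph_0\}$. If no arrangement of its variables satisfies $\phi$, its spectrum is empty. Otherwise its spectrum is $D\cap\tail{r}$, where $r\geq1$ is the least number of elements needed for such an arrangement. Hence
\[
\T_1\in\class{SI+gen}\setminus\class{shiny},\qquad
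\T_2\in\class{gen}\setminus\class{SI},\qquad
\T_3\in\class{SI+CS}\setminus\class{gen}.
\]
Together with \eqref{eq:incl}, this determines which of the three belong to each of the ten sets. Using Corollary~\ref{cor:sharp}, we record the indices for both $X$ and $G(X)$:
\[
\setlength{\arraycolsep}{5pt}
\begin{array}{lcc@{\qquad\quad}lcc}
X & \text{in }X & \text{in }G(X) & X & \text{in }X & \text{in }G(X)\\ \hline
\class{shiny} & \text{none} & 1,2,3 & \All & 1,2,3 & \text{none}\\
\class{SI+gen} & 1 & 1,2,3 & \class{CBFS} & 1,2,3 & 1\\
\class{gen} & 1,2 & 1,2,3 & \class{CFS} & 1,2,3 & 1,2\\
\class{SI+CS} & 1,3 & 1,2,3 & \class{CBS} & 1,2,3 & 1,3\\
\class{CS} & 1,2,3 & 1,2,3 & \class{SI} & 1,3 & 1,3
\end{array}
\]
No two of the ten records agree.\qed
\end{proof}

\section{Six combination methods}\label{sec:methods}

\begin{theorem}\label{thm:combine}
For each row $(X,Y)$ of Table~\ref{tab:pairs}, every $\T_1\in X$ is combinable with every $\T_2\in Y$.
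\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fontaine}, we must decide whether $A=\spec_{\T_1}(\phi_1)$ meets $B=\spec_{\T_2}(\phi_2)$. Emptiness is decidable, so assume that both sets are nonempty. In the first row, both contain $\aleph_0$. In the second, $A$ is a tail that we can compute, and (F2) tells us whether $B$ meets it.

In each of the other four rows, $\T_1\in\class{CFS}$ and $\T_2\in\class{CBFS}$, and moreover:
\begin{description}
\item[\normalfont(i)] $\T_1$ is gentle, or both theories are infinitely decidable;
\item[\normalfont(ii)] $\T_2$ has CFS, or $\T_1$ is stably infinite.
\end{description}
We first use (i) to either answer ``yes'' or find an $m$ such that one of $A,B$ misses $\tail{m}$. If $\T_1$ is gentle, take a cutoff $m$ of $A$, and answer ``yes'' if both sets meet $\tail{m}$; this is correct because $A$ then contains that tail. If instead both theories are infinitely decidable, answer ``yes'' if both sets contain $\aleph_0$. If they do not, one of them is bounded by (F1), and we find $m$ by search, using (F2).

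It remains to test each $n<m$ for membership in both sets. For $A$ we use CFS, and likewise for $B$ if $\T_2$ has CFS. Otherwise $\aleph_0\in A$ by (ii). So it is $B$ that misses $\tail{m}$, and the CBFS algorithm with bound $m$ decides $n\in B$.\qed
\end{proof}

\subsection{Sharpness}

All our test theories come from one construction.

\begin{lemma}\label{lem:test}
For every decidable family $B=(B_i)_{i\in I}$ there is a decidable theory $\T_B$ such that:
\begin{enumerate}
\item $\T_B$ has each of the properties SI, ID, CFS and gentleness that $B$ has;
\item if a decidable theory $\T$ is combinable with $\T_B$, then one can decide, given $\phi$ and $i$, whether $\spec_\T(\phi)$ meets $B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The signature has a nullary predicate $P_i$ for each $i\in I$. The axioms are
\begin{align*}
&\neg(P_i\wedge P_j) &&\text{for } i\neq j,\\
&P_i\rightarrow\neg\psi_{=n} &&\text{for } n\notin B_i,\\
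&P_i\rightarrow\neg\psi_{\geq m} &&\text{whenever $B_i$ misses $\tail{m}$}.
\end{align*}
By (F1), the spectrum of $P_i$ is $B_i$. So item 2 follows from Lemma~\ref{lem:fontaine}, once we know that $\T_B$ is decidable.

The truth of a formula $\phi$ in a model of $\T_B$ depends only on the arrangement of its variables, and on which one of its predicates, if any, is true. List the finitely many such choices that satisfy $\phi$. Consider a choice whose arrangement has $r$ classes, with $r=1$ if there are no variables. It is realized exactly in the sizes $B_i\cap\tail{r}$ if it makes $P_i$ true, and in the sizes $\tail{r}$ if it makes no predicate of $\phi$ true. Thus from $\phi$ we compute an expression of its spectrum as a finite union of sets of these two forms.

By (F2), $\T_B$ is decidable. Tails have all four properties in item 1, and these properties survive intersection with a tail and finite unions. For gentleness, take the maximum of the cutoffs and the numbers $r$ involved.\qed
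\end{proof}

We also fix a source of undecidability. Let $F(k)$ be the least $n$ such that the $k$th Turing machine halts on empty input within $n$ steps, and let $F(k)=\aleph_0$ if it never halts. Then $F(k)\leq n$ is decidable, and $F(k)=\aleph_0$ is not.

\begin{theorem}\label{thm:tests}
The following inclusions hold.
\[
\begin{array}{ll@{\qquad}ll}
\textup{(a)} & G(\class{gen})\subseteq\class{CFS} & \textup{(d)} & G(\class{SI})\subseteq\class{SI}\\
\textup{(b)} & G(\class{SI+gen})\subseteq\class{CBFS} & \textup{(e)} & G(\class{CFS})\subseteq\class{gen}\\
\textup{(c)} & G(\class{SI+CS})\subseteq\class{ID} & \textup{(f)} & G(\All)\subseteq\class{shiny}
\end{array}
\]
\end{theorem}

\begin{proof}
In each case let $\T$ belong to the left-hand side, and write $A_\phi=\spec_\T(\phi)$. We apply Lemma~\ref{lem:test} to a decidable family with the appropriate properties.

\smallskip\noindent(a)
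The sets $\{n\}$ form a gentle family. So we can decide whether $n\in A_\phi$.

\smallskip\noindent(b)
The sets $\{n\}\cup\tail{m}$ form a stably infinite and gentle family. So we can decide whether $A_\phi$ meets such a set. When $A_\phi$ misses $\tail{m}$, the answer is the truth value of $n\in A_\phi$.

\smallskip\noindent(c)
The single set $\{\aleph_0\}$ forms a family with SI, ID and CFS. So we can decide whether $\aleph_0\in A_\phi$.

\smallskip\noindent(d)
Suppose that $a\in A_\phi$ and $b\notin A_\phi$, for some $\phi$ and some $a<b\leq\aleph_0$. Let
\[
B_k=\{a,b\}\ \text{ if } F(k)=\aleph_0,\qquad B_k=\{b\}\ \text{ otherwise}.
\]
This family is decidable, since $B_k$ meets $\tail{m}$ exactly when $m\leq b$. But $B_k$ meets $A_\phi$ exactly when $F(k)=\aleph_0$, so $\T$ is not combinable with $\T_B$. If $\T$ were not stably infinite, we could take $b=\aleph_0$. Then $\T_B\in\class{SI}$, a contradiction.

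\smallskip\noindent(e)
Since $\class{gen}\subseteq\class{CFS}$, part (a) shows that $\T$ has CFS. It remains to compute a cutoff of $A_\phi$. Let
\[
g(\phi,k)=\min\bigl(\tail{F(k)}\setminus A_\phi\bigr),\qquad\text{where }\min\emptyset=\aleph_0 .
\]
The condition $g(\phi,k)\leq n$ is decidable, as it says that some $m\leq n$ has $F(k)\leq m$ and $m\notin A_\phi$. So the singletons $\{g(\phi,k)\}$, indexed by the pairs $(\phi,k)$, form a decidable family with CFS. We can therefore decide whether $g(\phi,k)\in A_\phi$, which by the definition of $g$ is equivalent to
\begin{equation}\label{eq:full}
\tail{F(k)}\subseteq A_\phi .
\end{equation}
Given $\phi$, search for a pair $(m,k)$ such that either $A_\phi$ misses $\tail{m}$, or $F(k)\leq m$ and \eqref{eq:full} holds. In both cases $m$ is a cutoff of $A_\phi$.

Suppose that the search never ends for some $\phi$. Then $A_\phi$ is unbounded, so it contains $\aleph_0$, and \eqref{eq:full} holds whenever $F(k)=\aleph_0$. Also, \eqref{eq:full} fails whenever $F(k)$ is finite. For this fixed $\phi$, deciding \eqref{eq:full} thus decides the halting problem, a contradiction.

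\smallskip\noindent(f)
By (e), $\T$ is gentle. By the argument in (d), now with arbitrary $b$, every $A_\phi$ is upward closed. A nonempty $A_\phi$ is therefore cofinite and upward closed, hence a tail. Its least element is computable by CFS.\qed
\end{proof}

\begin{corollary}\label{cor:sharp}
For each row $(X,Y)$ of Table~\ref{tab:pairs}, $G(X)=Y$ and $G(Y)=X$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:combine} gives $Y\subseteq G(X)$ and $X\subseteq G(Y)$. Of the ten reverse inclusions, $G(\class{shiny})\subseteq\All$ is trivial, and five are parts (a), (b), (d), (e) and (f) of Theorem~\ref{thm:tests}. The other four follow from that theorem and \eqref{eq:incl}, because $G$ is antitone:
\begin{alignat*}{3}
G(\class{SI+CS})&\subseteq G(\class{SI+gen})\cap\class{ID} &&\subseteq\class{CBFS}\cap\class{ID}&&=\class{CBS},\\
G(\class{CS})&\subseteq G(\class{gen})\cap G(\class{SI+CS}) &&\subseteq\class{CFS}\cap\class{ID}&&=\class{CS},\\
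G(\class{CBS})&\subseteq G(\class{SI})\cap G(\class{gen}) &&\subseteq\class{SI}\cap\class{CFS}&&=\class{SI+CS},\\
G(\class{CBFS})&\subseteq G(\class{SI})\cap G(\class{CFS}) &&\subseteq\class{SI}\cap\class{gen}&&=\class{SI+gen}.
\end{alignat*}
This completes the proof, and with it that of Theorem~\ref{thm:main}.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the closure theorem of~\cite{Closure}, together with the combination and sharpness theorems behind it. First-order logic enters only in the passage between theories and families of cardinalities, and the rest is elementary computability. The authors of~\cite{Closure} ask for a less ad hoc way of proving sharpness. Lemma~\ref{lem:test} provides one for the properties considered here, and it would be interesting to have a many-sorted version of it.

\appendix

\section{Proof of Lemma~\ref{lem:fontaine}}\label{app:fontaine}

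Let $\phi_1$ and $\phi_2$ be over the signatures of $\T_1$ and $\T_2$. Let $\delta$ be an arrangement of the set $V$ of variables they share. We claim that $\phi_1\wedge\phi_2\wedge\delta$ is satisfiable in $\T_1\sqcup\T_2$ if and only if $\spec_{\T_1}(\phi_1\wedge\delta)$ meets $\spec_{\T_2}(\phi_2\wedge\delta)$.

From left to right, take an at most countable model and its two reducts. From right to left, take interpretations $\mathcal{A}_1$ and $\mathcal{A}_2$ witnessing a common cardinality. Both satisfy $\delta$, so $x^{\mathcal{A}_1}\mapsto x^{\mathcal{A}_2}$, for $x\in V$, is a bijection between finite subsets of their domains. It extends to a bijection between the domains. Transport along it the symbols of $\T_1$ and the values of the variables of $\phi_1$. This expands $\mathcal{A}_2$ to a model of $\T_1\sqcup\T_2$ satisfying $\phi_1\wedge\phi_2\wedge\delta$, which proves the claim.

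If $\T_1\sqcup\T_2$ is decidable, rename variables so that $V$ is empty; the claim then decides whether two spectra meet. Conversely, put a quantifier-free formula over the joint signature in disjunctive normal form, and name its subterms by fresh variables. Each disjunct becomes an equisatisfiable conjunction $\phi_1\wedge\phi_2$ as above. Applying the claim to the finitely many arrangements of $V$ decides its satisfiability.\qed

\end{document}
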